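# On the escape rate of classical spins with spin-transfer torque from very low damping through the Kramers turnover

Claude

*Autonomous unpublished manuscript*

**Abstract**

The very low damping (VLD) escape rate of a classical giant spin subject to spin-transfer torque (STT) is extended through the Kramers turnover for any fixed subcritical ratio of current to damping. Starting from Brown's Fokker–Planck equation, the resulting formula is proved to be asymptotically exact for high barriers, uniformly in the damping from arbitrarily small values up to the beginning of the transition state plateau. It contains two effects absent from earlier STT rates. The depopulation factor depends on the current through two unequal effective temperatures, one for each well. The barrier also acquires a term of first order in the damping, which can alter the rate even when the orbit-averaged STT vanishes identically.

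## 1. Introduction

Kramers [1] showed that the escape of a weakly damped particle from a well is limited by diffusion in energy. His VLD rate requires the energy lost in one cycle at the barrier to be much less than $kT$. Mel'nikov and Meshkov [2] removed this restriction by solving a Wiener–Hopf equation for the energy distribution near the barrier (see also [3]). For classical spins obeying Brown's equation [4], the VLD rate was found by Klik and Gunther [5], and the turnover formula was adapted by Coffey, Garanin and McCarthy [6].

A spin-polarized current destroys the Boltzmann steady state on which these calculations rest. The usual remedy is to average over the precession, which yields an energy-controlled diffusion equation with a current-dependent barrier [7–9]. Byrne, Coffey, Kalmykov and Titov [10] gave a short derivation of that equation and of the VLD rate by the method of Kramers. However, the VLD condition often fails for realistic damping. Kalmykov *et al.* [11] therefore proposed a turnover formula which combines the current-dependent barrier with the *zero-current* depopulation factor.

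Other systems without detailed balance have been treated in limiting cases. Chinarov, Dykman and Smelyanskiy [12] studied dissipative corrections to their escape probabilities by formal expansion. Boneß *et al.* [13] obtained the underdamped and overdamped prefactors for a parametric oscillator and followed the crossover numerically. Eyring–Kramers formulas for non-Gibbsian diffusions [14] concern a fixed drift, hence fixed damping. To our knowledge, no asymptotically exact rate has been given across the turnover with STT.

Here we derive and prove such a rate, Eq. (21) below. It reduces to the formula of Ref. [11] at zero current and to that of Taniguchi, Utsumi and Imamura [9] in their VLD setting. At a finite fraction of the critical current it differs from the rates of Refs. [10,11] at leading order. We correct the averaged description inside the well in Section 3, treat the separatrix in Section 4, and join the two in Section 5. The estimates are completed in the appendices.

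## 2. Brown's equation with STT

Let $\mathbf u$ be the unit magnetization vector. Write the free energy density as $KH(\mathbf u)+\text{const}$ and the STT potential as $\alpha KQ(\mathbf u)$, where $K$ is an anisotropy constant and $\alpha$ is the damping. The functions $H$ and $Q$ are smooth and fixed, so the current is a fixed fraction of its critical value. Let $\sigma$ be $K$ times the particle volume divided by $kT$, and put

$$\varepsilon=1/\sigma,\qquad \lambda=\alpha\sigma .$$

Thus $\lambda\ll1$ is the VLD regime and $\lambda\sim1$ is the turnover. The simplified STT potential of Ref. [10] is $Q=(J/\lambda)\,\mathbf e_P\cdot\mathbf u$. The logarithmic form is also allowed.

With time in units of $(1+\alpha^2)\mu_0M_S/(\gamma K)$, Brown's equation with STT (Eq. (11) of [10]) describes the diffusion on the sphere with generator

$$L=\mathbf v\cdot\nabla+\alpha\,(\mathbf b\cdot\nabla+\varepsilon\nabla^2),\tag{1}$$

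$$\mathbf v=\mathbf u\times\nabla H,\qquad \mathbf b=\mathbf b_0+\alpha\mathbf b_1,\qquad \mathbf b_0=-\nabla(H+Q),\qquad \mathbf b_1=-\mathbf u\times\nabla Q .$$

No term has been discarded. We assume the following bistable geometry.

**(H1)** The separatrix $H=0$ is connected, and its critical points are $n$ nondegenerate saddles. The set $H<0$ consists of two wells $A$ and $B$, both touching every saddle. Each well is a disc whose only critical point is a nondegenerate minimum. If $n>1$, a rotation through $2\pi/n$ preserves $H$, $Q$ and each well, and permutes the saddles cyclically.

This covers a bistable uniaxial particle in an oblique field with any polarizer ($n=1$), and a biaxial particle with field and polarizer along the easy axis ($n=2$). Each well is bounded by $n$ equivalent edges. An undamped orbit arriving near a saddle along an edge of one well leaves along an edge of the same well if $H<0$, and of the other well if $H>0$.

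For the Stoner–Wohlfarth orbit $H=E$ in either well, define

$$P=\oint dt,\qquad S=\oint|\nabla H|^2dt,\qquad M=-\oint\mathbf b_0\cdot\nabla H\,dt,\qquad \kappa=\frac MS .\tag{2}$$

An overbar denotes the time average over an orbit. In the notation of [10], $S_E=\sigma S$ and $\kappa=1-V_E/(\alpha S_E)$, so $T/\kappa$ is an effective temperature.

Let $S_j,M_j,\kappa_j$ be the limits at the separatrix from well $j=A,B$. At the minimum $\mathbf u_A$ of $A$, with energy $E_A$, put $\kappa_0=\kappa(E_A)$, $f_A=1/P(E_A)$ and $S_0'=S'(E_A)$. We assume that the current is subcritical.

**(H2)** $\kappa(E)>0$ for $E_A\le E\le0$ in well $A$, and $\kappa_B>0$.

Put $k=\tfrac12\min(\kappa_A,\kappa_B)$. Take a small fixed $d>0$ such that the saddles are the only critical points in $|H|\le d$, and $\kappa\ge3k/2$ for $-d\le E\le0$ in both wells. The *escape time* $\tau$ is the exit time from

$$\mathcal D=A\cup\{|H|<d\}.$$

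This definition accounts for recrossings of the separatrix.

Throughout, $\varepsilon\to0$ with $0<\lambda\le\rho$, where $\rho=\varepsilon^{-a}$ and the constant $a\le1/10$ is fixed in Appendix C. Constants $C,c>0$ and all $o(1)$ terms are uniform in $\lambda$. We write

$$x=H/\varepsilon,\quad h=-H,\quad \ell=\ln(1/\varepsilon),\quad X=\rho^3,\quad X_1=\begin{cases}1,&\lambda\le1/\rho,\\ X,&\lambda>1/\rho,\end{cases}$$

and define the interior of the well and its core by

$$\mathcal W=A\cap\{x\le-X_1\},\qquad \mathcal K=A\cap\{x\le-3X\}.$$

Where $x\le -X_1$ we have $h\ge\varepsilon$ and $\alpha/h\le1/\rho$. Finally, $f\lesssim g$ means $|f|\le C_\delta\,\varepsilon^{-\delta}g$ for every $\delta>0$.

## 3. Energy-controlled diffusion to first order in the damping

The averaged theory has the effective potential and barrier

$$U_0(H)=\int_{E_A}^{H}\kappa\,dE,\qquad \Delta_0=U_0(0).\tag{3}$$

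Here $\sigma\Delta_0$ is the barrier in Eq. (31) of [10]. A correction $\alpha U_1$ to $U_0$ contributes $\lambda U_1$ to the exponent, so it cannot be neglected in the turnover.

With $\mathbf w=\mathbf b_0+2\nabla U_0$, we define $U_1$ on $A$ by

$$\mathbf v\cdot\nabla U_1=-\mathbf b_0\cdot\nabla U_0-|\nabla U_0|^2,\qquad \overline{\mathbf w\cdot\nabla U_1}=0,\qquad U_1(\mathbf u_A)=0.\tag{4}$$

The right side of the first equation has zero orbit integral, so integration along orbits gives a solution $\tilde U$. Since $\oint\mathbf w\cdot\nabla H\,dt=M$, the other two conditions determine the remaining function of $H$ uniquely. The value of $U_1$ at a saddle $\mathbf u_C$ is

$$\Delta_1=\tilde U(\mathbf u_C)-\tilde U(\mathbf u_A)-\int_{E_A}^0\frac{dE}{M(E)}\oint\mathbf w\cdot\nabla\tilde U\,dt .\tag{5}$$

Appendix A shows that $\Delta_1$ is finite. By uniqueness and symmetry it is the same at every saddle.

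We also need

$$U_2=\ln\frac{S_0'U_0}{M},\qquad \omega=\frac{\kappa M}{PU_0},\qquad \omega_0=\omega(E_A)=\kappa_0f_AS_0' .$$

The divergence theorem gives $\oint\nabla^2U_0\,dt=M'$, whence

$$\overline{\mathbf w\cdot\nabla U_2+\nabla^2U_0}=\omega,\qquad \overline{|\nabla U_0|^2}=\omega U_0 .\tag{6}$$

Moreover $\overline{\mathbf b_1\cdot\nabla U_0}=0$, because $\mathbf b_1\cdot\nabla H=\mathbf v\cdot\nabla Q$.

**Lemma 1.** *There are smooth functions $\Psi_\pm$ on $\mathcal W$ such that*

$$L\Psi_+\ge(1-o(1))\,\alpha\omega_0,\qquad L\Psi_-\le(1+o(1))\,\alpha\omega_0,\tag{7}$$

$$\Psi_\pm=(1+o(1))\,\frac{\varepsilon S_0'}{M_A}\,e^{\sigma\Delta_0+\kappa_Ax+\lambda U_1}\quad\text{on }\partial\mathcal W .\tag{8}$$

*Furthermore, $\max_{\mathcal K}|\Psi_\pm|=o(\min_{\partial\mathcal W}\Psi_\pm)$, and $L\Psi_+/\alpha\to\infty$ uniformly on $\mathcal W\setminus\mathcal K$.*

*Proof.* Put $\eta=\varepsilon^{1/4}$ and $z=U_0/\varepsilon$, and define

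$$F'(z)=\frac{e^z-1}{z},\qquad F_\pm(z)=\int_0^zF'(t)\,(1+t/2)^{\pm\eta}dt .$$

Then $F_\pm''=(1-\beta_\pm)F_\pm'$, where

$$\beta_\pm(z)=\frac1z-\frac1{e^z-1}\mp\frac{\eta}{2+z},\qquad 1-z\beta_\pm=\frac1{F'}\pm\frac{\eta z}{2+z}.$$

We take $\Psi_\pm=F_\pm(Z)$ with

$$Z=z+Y,\qquad Y=\lambda U_1+U_2\mp\eta\ln(h/|E_A|)+\alpha\chi .$$

Here $\chi$ is the solution of $\mathbf v\cdot\nabla\chi=\overline{\mathcal N}-\mathcal N$ supplied by Appendix A, and

$$\mathcal N=\lambda(\mathbf b_1\cdot\nabla U_0+\mathbf w\cdot\nabla U_1)+\mathbf w\cdot\nabla U_2+\nabla^2U_0\pm\frac\eta h\,\mathbf w\cdot\nabla H-\frac{\beta_\pm(z)}{\varepsilon}|\nabla U_0|^2 .$$

The chain rule gives $L\Psi_\pm=F_\pm'(Z)\,[LZ+\alpha\varepsilon(1-\beta_\pm(Z))|\nabla Z|^2]$. The terms of order $\lambda$ cancel by Eq. (4). Evaluating $\overline{\mathcal N}$ from Eqs. (4) and (6), we obtain the identity

$$\frac{L\Psi_\pm}{\alpha F_\pm'(Z)}=\frac{\omega}{F'(z)}\pm\eta\left[\frac{\omega z}{2+z}+\frac{M}{Ph}+\frac{\varepsilon|\nabla H|^2}{h^2}\right]+R,\tag{9}$$

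where

$$\begin{aligned}R={}&\alpha\,\mathbf w\cdot\nabla\chi+\alpha\,\mathbf b_1\cdot\nabla Y+\varepsilon\left(\nabla^2Y\mp\eta|\nabla H|^2/h^2\right)+\varepsilon|\nabla Y|^2\\&+\varepsilon\beta_\pm(z)|\nabla z|^2-\varepsilon\beta_\pm(Z)|\nabla Z|^2 .\end{aligned}\tag{10}$$

Appendix B proves the following bounds:

- In the lower half of the well, $h\ge|E_A|/2$, we have $R=o(\eta)$ and $|Y|\le C\rho\sqrt{\varepsilon(1+z)}$.
- In the upper half, $R=o(\eta/(h\ell))$, $\alpha\chi=o(1)$ and $|Y|\le C\rho$.

The square bracket in Eq. (9) is nonnegative, and it is at least $c$ when $z\ge1$. In the upper half it is also at least $c/(h\ell)$, since $P\le C(1+|\ln h|)$. Hence the term in $\eta$ dominates $R$ whenever $z\ge1$. For $z\le1$, both terms are $o(1)$.

For $z\le\ell$ we have $F'_\pm(Z)/F'(z)\to1$ and $\omega\to\omega_0$, which gives Eq. (7). For $z\ge\ell$ we have $1/F'(z)=O(\varepsilon\ell)=o(\eta)$ and $F_+'(Z)\ge e^{z/2}\ge\varepsilon^{-1/2}$. In that region, therefore, $L\Psi_-\le0$ and $L\Psi_+/\alpha\ge c\,\eta\,\varepsilon^{-1/2}\to\infty$.

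On $\partial\mathcal W$, $F_\pm(Z)\sim e^Z/Z$ because $\eta\ell\to0$. By Appendix A, $z=\sigma\Delta_0+\kappa_Ax+o(1)$ for $-3X\le x\le0$. This gives Eq. (8). Finally, $\min_{\partial\mathcal W}Z-\max_{\mathcal K}Z\ge2\kappa_AX-C\rho\to\infty$. ∎

A simpler comparison function bounds the probability of climbing back to the separatrix.

**Lemma 2.** *In either well, starting from $-d\le H\le-\varepsilon X_1$, the probability of reaching $x=-X_1$ before $H=-d$ is at most $e^{k(x+2X_1)}$ for small $\varepsilon$.*

*Proof.* Now let $\mathcal N=\mathbf b_0\cdot\nabla H+k|\nabla H|^2$ and $\mathbf v\cdot\nabla\chi=\overline{\mathcal N}-\mathcal N$. Then $\overline{\mathcal N}=(k-\kappa)S/P\le-c/\ell$, and Appendix A gives $\nabla^i\chi\lesssim h^{-i}$. For $f=e^{k(x+\lambda\chi)}$, direct differentiation yields

$$\frac{Lf}{\lambda kf}-\overline{\mathcal N}\ \lesssim\ \varepsilon+\frac\alpha h+\frac{\alpha\varepsilon+\alpha^2}{h^2}\ \le\ \frac C\rho .$$

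Thus $Lf\le0$. Since $|\lambda\chi|\le X_1/2$, optional stopping gives the result. ∎

## 4. Passage through the separatrix

Following Mel'nikov and Meshkov [2], we sample the energy at successive saddle passages. Consider the random walk with states $(x,j)$, where $j$ names the well whose edge is traversed next. A step adds to $x$ an independent Gaussian $\xi_j$ with mean $-\lambda M_j/n$ and variance $2\lambda S_j/n$. The label changes exactly when the new energy is positive. Put

$$g_j(s)=\mathbb E\,e^{s\xi_j}=\exp\!\left[\frac{\lambda S_j}{n}\,s(s-\kappa_j)\right],\qquad G=\frac{(1-g_A)(1-g_B)}{1-g_Ag_B}.\tag{11}$$

In the strip $0<\operatorname{Re}s<2k$ we have $|g_j|<1$. There we define $\ln G$ by the principal logarithms of the three factors. The *current-dependent depopulation factor* is

$$\Upsilon(\lambda)=\exp\left\{\frac1{2\pi i}\int_{k-i\infty}^{k+i\infty}\frac{\kappa_A\ln G(s)}{s(\kappa_A-s)}\,ds\right\}.\tag{12}$$

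It is positive and continuous in $\lambda$, and $\Upsilon\to1$ as $\lambda\to\infty$.

As $\lambda\to0$, with $\bar\kappa=(M_A+M_B)/(S_A+S_B)$,

$$\frac{nG(s)}{\lambda}\to\frac{S_AS_B}{S_A+S_B}\,\frac{s(\kappa_A-s)(\kappa_B-s)}{\bar\kappa-s}.$$

The logarithm of the left side is bounded on the contour by $C\ln(2+|s|)$, so the limit may be taken inside the integral. Closing the contour to the right for $\ln s$, and to the left for the other terms, gives

$$\mathcal C(\lambda):=\frac{n\Upsilon(\lambda)}{\lambda\kappa_AM_A}\ \longrightarrow\ \frac{M_B}{M_A+M_B}\qquad(\lambda\to0).\tag{13}$$

In particular, $\mathcal C(\lambda)\ge c/(1+\lambda)$ for all $\lambda>0$.

Because $g_j(k)<1$, the walk tends to $-\infty$ and its label is eventually constant. We say that it is *captured* if the final label is $B$. Let $p_j(x)$ be the capture probability from $(x,j)$.

**Lemma 3.** *Uniformly in $\lambda>0$ and $x\le-1$,*

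$$e^{-\kappa_Ax}p_A(x)=\mathcal C(\lambda)+O(|x|^{-1/2}).\tag{14}$$

*Proof.* Until the first change of label, $e^{\kappa_jx}$ is a martingale. Hence

$$p_A(x)\le e^{\kappa_Ax},\qquad 1-p_B(x)\le e^{\kappa_Bx}.\tag{15}$$

Let $D=(p_B-p_A)1_{x>0}$ and $K_jf(x)=\mathbb Ef(x+\xi_j)$. Conditioning on the first step gives

$$p_A=K_A(p_A+D),\qquad p_B=K_B(p_B-D).\tag{16}$$

Write $\hat f(s)=\int e^{-sx}f\,dx$ and $\phi=p_A+1-p_B$. By Eqs. (15) and (16), in the strip,

$$\hat\phi=\left[\frac{g_A}{1-g_A}+\frac{g_B}{1-g_B}\right]\hat D .$$

Since $\phi=1-D$ for $x>0$, this becomes $\hat D/G=1/s+\hat\phi_-$, where $\phi_-=\phi1_{x<0}$.

The function $\ln G$ has Gaussian decay along vertical lines in the strip. Cauchy's formula therefore gives $G=G_+G_-$, where

$$\ln G_+(s)=\frac1{2\pi i}\int_{\operatorname{Re}t=k/4}\frac{\ln G(t)}{s-t}\,dt,\qquad \ln G_-(s)=\frac1{2\pi i}\int_{\operatorname{Re}t=7k/4}\frac{\ln G(t)}{t-s}\,dt .$$

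Consequently

$$\frac{\hat D}{G_+}-\frac{G_-(0)}s=\frac{G_-(s)-G_-(0)}s+G_-\hat\phi_- .$$

The left side is analytic and bounded for $\operatorname{Re}s\ge k/2$, and vanishes as $s\to+\infty$. The right side is analytic and bounded for $\operatorname{Re}s\le3k/2$. Both vanish by Liouville's theorem, so

$$\hat D(\kappa_A)=G_-(0)G_+(\kappa_A)/\kappa_A=\Upsilon/\kappa_A .\tag{17}$$

Iterating the first of Eqs. (16) gives $p_A=\sum_{i\ge1}K_A^iD$, since $K_A^ip_A\to0$. With $\delta_A=\lambda S_A/n$ and $q(t,y)=(4\pi t)^{-1/2}e^{-(y-\kappa_At)^2/4t}$, this reads

$$e^{-\kappa_Ax}p_A(x)=\int_0^\infty\sum_{i\ge1}q(i\delta_A,y-x)\,e^{-\kappa_Ay}D(y)\,dy .\tag{18}$$

For $y\ge1$, the function $t\mapsto q(t,y)$ is unimodal, has maximum $O(y^{-1/2})$, and has integral $1/\kappa_A$. Comparing the sum with the integral gives

$$\sum_{i\ge1}q(i\delta_A,y)=\frac1{\delta_A\kappa_A}+O(y^{-1/2}),$$

uniformly in $\delta_A$. Equations (17), (18) and $|D|\le1$ now yield Eq. (14). ∎

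The next lemma transfers this result to the spin itself. Let $\psi(\mathbf u)$ be the probability that the spin leaves $\mathcal D$ before reaching $\mathcal K$.

**Lemma 4.** *Uniformly on $\partial\mathcal W$,*

$$\psi=(1+o(1))\,\mathcal C(\lambda)\,e^{\kappa_Ax+\lambda(U_1-\Delta_1)} .\tag{19}$$

*The same holds if only exits into well $B$ are counted.*

The proof is in Appendix C. We also need to know that little time is spent near the separatrix. Appendix D shows that, for sufficiently small fixed $d$,

$$\sup_{\mathbf u}\,\mathbb E_{\mathbf u}\,[\text{exit time from }\mathcal D\setminus\mathcal K]\le\frac{C}{\alpha\varepsilon}\,e^{\sigma\Delta_0/4}.\tag{20}$$

## 5. The escape rate

**Theorem.** *Assume (H1) and (H2), and define*

$$\boxed{\ \Gamma=n f_A\,\frac{\kappa_0}{\kappa_A}\;\Upsilon(\alpha\sigma)\;e^{-\sigma(\Delta_0+\alpha\Delta_1)}\ }\tag{21}$$

*with $\Delta_0$, $\Delta_1$ and $\Upsilon$ given by Eqs. (3), (5) and (12). There is an $a>0$ such that the following hold for every sufficiently small fixed $d>0$. As $\sigma\to\infty$, uniformly for $0<\alpha\le\sigma^{a-1}$ and for initial directions in any compact subset of $A$:*

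1. $\Gamma\,\mathbb E\tau\to1$;
2. $\mathbb P(\Gamma\tau>t)\to e^{-t}$ *for each $t\ge0$;*
3. *the spin exits into well $B$ with probability tending to one.*

*Proof.* Divide the motion from a point of $\mathcal K$ into cycles. The first leg of a cycle ends at a point $\mathbf u'\in\partial\mathcal W$. The second leg ends on return to $\mathcal K$ or on exit from $\mathcal D$.

By Lemma 1 and Dynkin's formula, the first leg has mean duration

$$(1+o(1))\,\frac{\mathbb E\Psi_+(\mathbf u')}{\alpha\omega_0}.$$

This exceeds $e^{\sigma\Delta_0/2}/\alpha$, so the second leg is negligible by Eq. (20).

The probability of escape during the cycle is $\mathbb E\psi(\mathbf u')$. Equations (8) and (19) have the same dependence on the precessional phase, so the distribution of $\mathbf u'$ is not needed. Indeed, pointwise on $\partial\mathcal W$,

$$\frac{\alpha\omega_0\,\psi}{\Psi_+}=(1+o(1))\,\lambda\kappa_0f_AM_A\,\mathcal C(\lambda)\,e^{-\sigma\Delta_0-\lambda\Delta_1}=(1+o(1))\,\Gamma .$$

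Thus the mean duration of a cycle is $(1+o(1))/\Gamma$ times its escape probability, uniformly in its starting point. Sum over the cycles, conditioning on their starting points. The escape probabilities add up to one, which proves statement 1 on $\mathcal K$. The same sum for exits into $B$ proves statement 3.

The last assertion of Lemma 1, together with Eq. (20), shows that the mean total time spent outside $\mathcal K$ is $o(1/\Gamma)$. Also $\mathbb E_{\mathbf u}\tau\le(1+o(1))/\Gamma$ throughout $\mathcal D$. Induction in the identity

$$\mathbb E_{\mathbf u}\tau^m=m\,\mathbb E_{\mathbf u}\int_0^\tau\mathbb E_{\mathbf u(t)}\tau^{m-1}\,dt$$

then gives $\mathbb E(\Gamma\tau)^m\to m!$ on $\mathcal K$, with the same asymptotic upper bound throughout $\mathcal D$. These moments determine the exponential law, which proves statement 2. ∎

We now compare Eq. (21) with the earlier results.

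*Zero current.* Here $\kappa\equiv1$ and $U_1=0$. Equation (12) becomes

$$\Upsilon=\frac{\mathsf A(\lambda S_A/n)\,\mathsf A(\lambda S_B/n)}{\mathsf A(\lambda(S_A+S_B)/n)},\qquad \ln\mathsf A(y)=\frac1\pi\int_0^\infty\frac{\ln[1-e^{-y(t^2+1/4)}]}{t^2+1/4}\,dt .\tag{22}$$

This is the Mel'nikov–Meshkov factor, which Ref. [11] retains at nonzero current.

*Very low damping.* For $\alpha\sigma\to0$, Eq. (13) gives

$$\Gamma\sim\alpha\sigma f_A\,\kappa_0\,\frac{M_AM_B}{M_A+M_B}\,e^{-\sigma\Delta_0}.\tag{23}$$

This is the form predicted by energy diffusion [8,9], here established for the full equation however slowly $\alpha\sigma$ tends to zero. The rate obtained from Eq. (30) of [10] is $\tfrac12\alpha\sigma f_AS_Ae^{-\sigma\Delta_0}$. It must therefore be multiplied by $2\kappa_0\kappa_AM_B/(M_A+M_B)$.

*Biaxial particle.* If a reflection preserves $H$, $Q$ and $A$, then $U_1$ is odd under it, by uniqueness in Eq. (4), and $\Delta_1=0$. This applies when the field and polarizer lie along the easy axis.

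At zero field and for the simplified STT potential, $S_A=S_B$, $\kappa_0=1-I/I_c$ and $\kappa_{A,B}=1\mp I/I_c^*$, where $I_c$ and $I_c^*$ are the two critical currents of Ref. [9]. Equation (23) then reproduces Eq. (19) of that paper. The ratio of Eq. (21) to the corresponding term in Eq. (18) of [11], both with barrier $\sigma\Delta_0$, passes from

$$(1-I/I_c)\,[1-(I/I_c^*)^2]\quad(\lambda\to0)\qquad\text{to}\qquad\frac{1-I/I_c}{1-I/I_c^*}\quad(\lambda\to\infty).$$

Hence no damping-independent factor can correct the zero-current depopulation factor.

*A torque invisible to orbit averaging.* Consider a uniaxial particle in a transverse field $0<h_0<1$, with the polarizer normal to both the easy axis and the field:

$$H=-u_Z^2-2h_0u_X+2h_0,\qquad Q=q_0u_Y,\qquad J=\lambda q_0 .$$

Let $A$ be the well with $u_Z>0$. Since $H$ is even and $Q$ is odd in $u_Y$, the STT does no work over any orbit. Thus $\kappa\equiv1$, and the rates of Refs. [10,11] do not depend on $J$.

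To find $\Delta_1$, put $\mathcal E=H-E_A=(u_X-h_0)^2+u_Y^2$. The orbits are

$$u_X=h_0-\sqrt{\mathcal E}\cos\varphi,\qquad u_Z^2=1-h_0^2-\mathcal E+2h_0\sqrt{\mathcal E}\cos\varphi,\qquad dt=\frac{d\varphi}{2u_Z}.$$

With $p=u_Z^2+1+h_0^2-\mathcal E$, we have $\nabla Q\cdot\nabla H=q_0u_Yp$ and $\mathbf v\cdot\nabla u_Z=2h_0u_Y$. The first of Eqs. (4) is therefore solved by

$$\tilde U=\frac{q_0u_Z}{2h_0}\left(\tfrac13u_Z^2+1+h_0^2-\mathcal E\right).$$

Here $\mathbf w=\nabla H-\nabla Q$, and $\nabla Q\cdot\nabla\tilde U$ averages to zero by parity. Also

$$\nabla H\cdot\nabla\tilde U=\frac{q_0u_Z}{h_0}\,(p^2-3p+2-2\mathcal E).$$

Integration over $\varphi$ gives

$$\oint\mathbf w\cdot\nabla\tilde U\,dt=-\frac{2\pi q_0}{h_0}\,\mathcal E\,(2-h_0^2-2\mathcal E),$$

$$M=2\mathcal E\,\Sigma(\mathcal E),\qquad \Sigma=\int_0^{2\pi}\Big(u_Z+\frac{h_0^2\sin^2\varphi}{u_Z}\Big)d\varphi .$$

Equation (5) now yields $\Delta_1=-q_0\,\mathcal I(h_0)$, so that

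$$\frac{\Gamma(J)}{\Gamma(0)}=e^{J\mathcal I(h_0)},\qquad \mathcal I=\frac1{h_0}\left[\frac{(2+h_0^2)\sqrt{1-h_0^2}}3-\pi\int_0^{(1-h_0)^2}\frac{2-h_0^2-2\mathcal E}{\Sigma(\mathcal E)}\,d\mathcal E\right].\tag{24}$$

The arithmetic–geometric mean inequality gives $\Sigma\ge8h_0$. For $\tfrac12\le h_0<1$, the second term in the bracket is therefore at most $\tfrac\pi2(1-h_0)^2$, while the first exceeds $\tfrac34(1-h_0)^{1/2}$. Hence $\mathcal I>0$ in this range, and the rate depends exponentially on a current which drops out of the energy-controlled diffusion equation.

## 6. Conclusions

Equation (21) extends the VLD escape rate of Ref. [10] through the whole turnover, since $\alpha\sigma$ may tend to zero, remain finite, or tend to infinity. Its evaluation requires only integrals over undamped orbits and one contour integral. Besides shifting the averaged barrier, the current changes the depopulation factor, Eq. (12), and can produce a further barrier shift $\alpha\Delta_1$, Eq. (5).

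The theorem is asymptotic in $\sigma$, and the exponent $a$ supplied by the proof is small. It does not cover fixed $\alpha$, currents large enough to create a precessional state inside the well, or inequivalent saddles at the same energy.

## Appendix A: Integrals along orbits

*At the minimum.* In Morse coordinates, $H-E_A=y_1^2+y_2^2$ and $\mathbf v=\nu\,\partial_\varphi$, with $\nu$ smooth and nonzero. Let $\mathsf R_\varphi$ denote rotation of the coordinates. For smooth $f$,

$$\oint f\,dt=\int_0^{2\pi}(f/|\nu|)\circ\mathsf R_\varphi\,d\varphi$$

is smooth and rotation invariant. It is therefore a smooth function of $H$, by Whitney's theorem that a smooth even function is a smooth function of the square [15]. The function

$$\chi=\frac1{2\pi}\int_0^{2\pi}\varphi\,\big[(\bar f-f)/\nu\big]\circ\mathsf R_\varphi\,d\varphi$$

is smooth and solves $\mathbf v\cdot\nabla\chi=\bar f-f$. It vanishes to second order at $\mathbf u_A$ if $f$ does.

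Since $S$ and $M$ have simple zeros at $E_A$, the functions $\kappa$, $U_0$, $U_2$ and $\omega$ are smooth there, and $\tilde U$ can be chosen smooth. Linearizing Eq. (4) gives $\nabla\tilde U\times\mathbf u=-\kappa_0\mathbf b_0$ at $\mathbf u_A$, so $\mathbf w\cdot\nabla\tilde U$ vanishes at that point. The energy integrand in Eq. (5) is consequently smooth at $E_A$, and so is $U_1$.

*At the separatrix.* Let $\mathcal A$ be the algebra of smooth functions in the open well that are $O(h^{-\delta})$ for every $\delta>0$, and remain so after applying any number of smooth vector fields tangent to the separatrix. Let $\mathcal B$ be the subalgebra of functions that, near each boundary point, equal a smooth function plus an element of $h\mathcal A$. Any smooth vector field multiplied by $h$ is tangent to the separatrix. Hence

$$f\in\mathcal A\ \Rightarrow\ \nabla^if=O(h^{-i-\delta}),\qquad f\in\mathcal B\ \Rightarrow\ \nabla f\in\mathcal A .\tag{A1}$$

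We claim that integration along orbits from a fixed transversal preserves $\mathcal A$, and maps smooth functions vanishing at the saddles into $\mathcal B$. Away from the saddles this is immediate in flow-box coordinates. Near a saddle, choose Morse coordinates such that

$$h=y_1y_2,\qquad \mathbf v=\nu\,(y_1\partial_1-y_2\partial_2),\qquad \nu>0,\tag{A2}$$

with the well occupying $y_1,y_2>0$. The tangent fields are generated by $y_1\partial_1$ and $y_2\partial_2$. With $g=f/\nu$, the integral from the section $y_2=y_0$ is

$$I[g]=\int_{y_2}^{y_0}g(h/s,s)\,\frac{ds}s .$$

We have $y_1\partial_1I[g]=I[y_1\partial_1g]$ and $y_2\partial_2I[g]=I[y_1\partial_1g]-g$. The measure $ds/s$ has mass $O(1+|\ln h|)$. This proves the first claim, and also the bound on $P$ used in Lemma 1.

If $g$ is smooth and $g(0,0)=0$, write $g=g(y_1,0)+g(0,y_2)+h\tilde g$ with $\tilde g$ smooth. Then

$$I[g]=\int_{h/y_0}^{y_1}g(s,0)\frac{ds}s+\int_{y_2}^{y_0}g(0,s)\frac{ds}s+hI[\tilde g]\ \in\ \mathcal B,$$

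which proves the second claim.

It follows that $P^{\pm1}\in\mathcal A$, and that $S,M,\kappa,U_0,U_2\in\mathcal B$ in well $A$. The function $\tilde U$ is a combination of the integrals of $\mathbf b_0\cdot\nabla H$ and $|\nabla H|^2$ with coefficients $-\kappa$ and $-\kappa^2$, so $\tilde U\in\mathcal B$. The energy integrand in Eq. (5) then lies in $\mathcal A$. Its primitive lies in $\mathcal B$, because $\int_0^hf=h\int_0^1f(hs)\,ds$. Thus $U_1\in\mathcal B$ and $\Delta_1$ is finite. We also have $U_0=\Delta_0-\kappa_Ah+O(h^{2-\delta})$.

Solutions near the minimum and near the separatrix are joined by a cutoff depending only on $H$. This yields a linear solution operator $f\mapsto\chi$ for $\mathbf v\cdot\nabla\chi=\bar f-f$. It preserves $\mathcal A$ with its bounds and commutes with multiplication by functions of $H$.

## Appendix B: The remainder in Eq. (9)

Put $\Lambda=1+\lambda\le2\rho$. We use $|\beta_\pm^{(i)}(z)|\le C(2+z)^{-1-i}$ for $z\ge-1$.

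*Lower half of the well.* All terms of $\mathcal N$ except the last are smooth, with derivatives $O(\Lambda)$. The last contributes to $\chi$ the product of $\beta_\pm(z)/\varepsilon$ and a fixed smooth function vanishing to second order at $\mathbf u_A$. Hence $\nabla^i\chi=O(\Lambda\varepsilon^{-i/2})$ for $i\le2$.

Since $Y-\alpha\chi$ vanishes at $\mathbf u_A$, we obtain

$$Y=O\big(\Lambda\sqrt{\varepsilon(1+z)}\big),\qquad \nabla Y=O(\Lambda),\qquad \nabla^2Y=O(\Lambda^2).$$

Also $\varepsilon|\nabla z|^2\le Cz$. The first line of Eq. (10) is therefore $O(\Lambda^2\sqrt\varepsilon)$, and the second is $O(\Lambda\sqrt\varepsilon)$. Both are $o(\eta)$ because $a\le1/10$.

*Upper half of the well.* Here $\beta_\pm(z)/\varepsilon$ is bounded in $\mathcal A$ uniformly in $\varepsilon$. With $m=\Lambda+\eta/h$, Appendix A gives

$$\nabla^i\chi\lesssim m\,h^{-i},\qquad \nabla Y\lesssim m,\qquad \nabla^2Y\mp\frac{\eta|\nabla H|^2}{h^2}\lesssim\frac\Lambda h+\frac{\alpha m}{h^2}.$$

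In particular, $\alpha\chi=o(1)$ and $Y=O(\Lambda)$. Since $\beta_\pm=O(\varepsilon)$ and $\beta_\pm'=O(\varepsilon^2)$ here, the second line of Eq. (10) is $\lesssim\varepsilon m^2$. Using $h\ge\varepsilon$, we find $R\lesssim(\alpha m+\varepsilon)/h+\varepsilon m^2$. Thus

$$\frac{hR}\eta\lesssim\frac{\alpha\Lambda+\varepsilon\Lambda^2}\eta+\frac\alpha h+\frac{\varepsilon\eta}h\le\frac C\rho ,$$

which proves $R=o(\eta/(h\ell))$.

## Appendix C: Proof of Lemma 4

Both arguments below apply to either definition of $\psi$.

### C.1. The range $\lambda\le1/\rho$

We show that $\psi$ converges to the solution of an averaged problem with the Freidlin–Wentzell gluing condition [16]. The streamline estimate is an adaptation of one due to Heinze, as presented in [17].

On any fixed range $|x|\le x_0$ we have $L\psi=0$ for small $\varepsilon$, and $0\le\psi\le1$. The area element is $\varepsilon\,dx\,dt$, and the region has area $O(\varepsilon\ell)$. Let $\zeta(x)$ be a fixed cutoff. Multiplying $L\psi=0$ by $\zeta^2\psi$ and integrating removes the precession term:

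$$\varepsilon\!\int\!\zeta^2|\nabla\psi|^2=-2\varepsilon\!\int\!\zeta\psi\,\nabla\zeta\cdot\nabla\psi-\tfrac12\!\int\!\psi^2\operatorname{div}(\zeta^2\mathbf b).$$

Both $\varepsilon\int|\nabla\zeta|^2$ and $\int|\nabla\zeta|$ are bounded. Hence, with $C$ depending on $x_0$,

$$\varepsilon\int_{|x|\le x_0}|\nabla\psi|^2\le C .\tag{C1}$$

Next multiply $L\psi=0$ by $\zeta^2\,\mathbf v\cdot\nabla\psi$ and integrate by parts. The term $\zeta^2\,\mathbf v\cdot\nabla|\nabla\psi|^2$ integrates to zero. Young's inequality gives

$$\int\zeta^2(\mathbf v\cdot\nabla\psi)^2\le C(\alpha^2+\alpha\varepsilon)\int_{\operatorname{supp}\zeta}|\nabla\psi|^2\le C\alpha .$$

Let $\operatorname{osc}(x)$ be the oscillation of $\psi$ on an orbit at level $x$. By the Cauchy–Schwarz inequality,

$$\int_{|x|\le x_0}\operatorname{osc}(x)\,dx\le C(\lambda\ell)^{1/2}\to0 .\tag{C2}$$

After identifying orbits related by the rotation in (H1), the orbits form a graph with three legs: $A$, $B$, and an outer leg $O$. Consider the gradient lines of $H$ crossing a fixed regular arc of an edge. By Eq. (C1) and Fubini's theorem, one of them has $\int|\partial_x\psi|^2dx\le C$, so $\psi$ is Hölder-$\tfrac12$ in $x$ on it. Choose one such line for each well.

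Fix $\delta>0$. By Eq. (C2), for small $\varepsilon$, every interval of length $\delta$ on each leg contains an orbit with oscillation at most $\delta$. Apply the maximum principle between neighbouring such orbits, including the region containing the separatrix. The oscillation of $\psi$ in each region is at most $C\sqrt\delta$. Every sequence therefore has a subsequence along which $\psi$ converges, locally uniformly in $x$, to a continuous function $\psi_0$ on the graph.

Now test $L\psi=0$ against a compactly supported continuous function $\phi$ on the graph, smooth on each closed leg. The precession term vanishes again. Move all derivatives onto $\phi$ and pass to the limit. With $S_O=S_A+S_B$ and $M_O=M_A+M_B$, this gives

$$\sum_{j=A,B,O}\int\psi_0\,(S_j\phi''+M_j\phi')\,dx+\psi_0(0)\,[S_O\phi_O'-S_A\phi_A'-S_B\phi_B']_{x=0}=0 .$$

Thus $\psi_0''=(M_j/S_j)\psi_0'$ on each leg, and $S_O\psi_{0,O}'=S_A\psi_{0,A}'+S_B\psi_{0,B}'$ at the vertex.

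Boundedness makes $\psi_0$ a constant $c_0$ on $O$. Lemma 2 forces $\psi_0=c_0e^{\kappa_Ax}$ on $A$ and $1-\psi_0=(1-c_0)e^{\kappa_Bx}$ on $B$. The vertex condition gives $c_0=M_B/(M_A+M_B)$. The limit is therefore unique, and Eq. (19) follows from Eq. (13).

### C.2. The range $1/\rho<\lambda\le\rho$

We couple the spin to the walk of Section 4. By Itô's formula and a time change, there is a standard Brownian motion $W$ such that

$$x(t)=x(0)-\lambda\mu_t+\sqrt{2\lambda}\,W(\theta_t),\tag{C3}$$

$$\theta_t=\int_0^t|\nabla H|^2dt',\qquad \mu_t=-\int_0^t(\mathbf b\cdot\nabla H+\varepsilon\nabla^2H)\,dt' .$$

Put $r=\rho^{-60}$ and $N=\lceil\rho^5\rceil$. In the coordinates (A2), surround each saddle by the box $|y_1|,|y_2|\le r$. Its entrance sides are $|y_2|=r$ and its exit sides are $|y_1|=r$.

Let $\mathcal G$ be the event on which both of the following hold:

- $|W(s)-W(s')|\le\rho^2|s-s'|^{1/3}$ whenever $s,s'\le\rho^7$ and $|s-s'|\le1$.
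- For $t\le\rho^6$, $\ |f(\mathbf u(t))-f(\mathbf u(0))-\int_0^t\mathbf v\cdot\nabla f\,dt'|\le\varepsilon\rho^8$ for each Cartesian coordinate and each smoothly extended saddle coordinate $f$.

In the second condition the drift is $O(\varepsilon\rho^7)$ and the quadratic variation is $O(\varepsilon^2\rho^7)$. The exponential martingale inequality and the Gaussian tail of the Brownian Hölder norm give $\mathbb P(\mathcal G^c)\le e^{-c\rho^4}$.

*One lap.* Work on $\mathcal G$, and suppose the spin is on an entrance side with $r^{1/4}\le|x|\le5X$. Then $|y_1|=\varepsilon|x|/r\ge\varepsilon\rho^{45}$, far above the perturbation $\varepsilon\rho^8$. By Eq. (A2), $y_1$ keeps its sign and reaches an exit side within time $C\ell$, while $|y_2|\le2r$. The next edge is therefore selected by the sign of $x$, exactly as for the walk.

During this passage $\theta$ and $\mu$ change by $O(r\ell)$. The exit point is consequently within $C\varepsilon X/r$ of the separatrix. Undamped motion along the separatrix reaches the next entrance in time $O(\ln(1/r))$. Until one unit of time later, Gronwall's inequality keeps the spin within $\varepsilon r^{-C_1}$ of that motion, where $C_1$ depends only on $H$. We fix $a$ so small that $\varepsilon r^{-C_1}\le r^2$.

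The entrance side is crossed transversally at speed comparable to $r$, so the two arrival times differ by $O(r)$. Over a lap along an edge of well $j$, the increments are therefore

$$\Delta\theta=S_j/n+O(r\ell),\qquad \Delta\mu=M_j/n+O(r\ell).\tag{C4}$$

A lap takes time $O(\ell)$, and $x$ varies during it by $O(\rho^{5/2})=o(X)$.

*The coupling.* Start at $\mathbf u\in\partial\mathcal W$, where $x=-X$. Let $\theta^0$ and $\mu^0$ be the integrals of $|\nabla H|^2$ and $-\mathbf b_0\cdot\nabla H$ along the undamped orbit from $\mathbf u$ to the next entrance. If $\mathbf u$ is in a box, this means the first entrance after leaving it. The preceding argument applies to this partial lap, with the same errors. Define the walk by

$$\tilde x_1=-X-\lambda\mu^0+\sqrt{2\lambda}\,W(s_1),\qquad s_1=\theta^0,$$

$$\tilde x_{i+1}=\tilde x_i-\frac{\lambda M_{j_i}}n+\sqrt{2\lambda}\,[W(s_{i+1})-W(s_i)],\qquad s_{i+1}=s_i+\frac{S_{j_i}}n .$$

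The labels start from $A$ and follow the rule of Section 4. The $s_i$ are stopping times of $W$, so the walk has the required law.

By Eqs. (C3) and (C4) and induction, on $\mathcal G$ the spin's energy at its $i$th entrance, $i\le N$, differs from $\tilde x_i$ by at most

$$C\lambda Nr\ell+C\sqrt\lambda\,\rho^2(Nr\ell)^{1/3}\le r^{1/4}.$$

This holds, and the two itineraries agree, as long as the preceding values satisfy $2r^{1/4}<|\tilde x_i|<4X$.

Integrating Eq. (4) along the partial orbit gives $U_1(\mathbf u)-U_1(\text{entrance})=\kappa^2\theta^0-\kappa\mu^0$. By Appendix A, $U_1(\text{entrance})=\Delta_1+O(r^{1/2})$ and $\kappa=\kappa_A+O(r^{1/2})$. Hence

$$\Pi:=\mathbb E\,e^{\kappa_A\tilde x_1}=(1+o(1))\,e^{-\kappa_AX+\lambda(U_1(\mathbf u)-\Delta_1)} .\tag{C5}$$

The event $\tilde x_1>-X/2$ contributes at most $\Pi e^{-cX^2/\lambda}$ to this expectation. Since $X^{-1/2}=o(1/\rho)$ and $\mathcal C(\lambda)\ge c/\rho$, Lemma 3 and Eq. (15) give

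$$\mathbb P(\text{capture})=(1+o(1))\,\mathcal C(\lambda)\,\Pi .\tag{C6}$$

*Exceptional events.* Let $i_*$ be the first index with $|\tilde x_i|\ge4X$. Note that $\Pi=e^{-\kappa_AX+O(\rho)}$, and that the walk ever becomes positive with probability at most $\Pi$. Each of the following events, intersected with $\mathcal G$, has probability $o(\Pi/\rho)$.

1. *$i_*>N$.* Since $g_j(k)\le e^{-c\lambda}$, Markov's inequality bounds the probability by $e^{CX-c\lambda N}\le e^{-c'\rho^4}$.

2. *$|\tilde x_i|\le2r^{1/4}$ for some $i\le N$.* On $\mathcal G$ this cannot happen for $i=1$. A full step has density at most $C\lambda^{-1/2}$, also after tilting by $e^{\kappa_Ax}$. Use this tilt up to the first positive value, and condition on the past thereafter. The total is at most $CNr^{1/4}\lambda^{-1/2}\Pi\le C\rho^{-9}\Pi$.

3. *$i_*\le N$ and $\tilde x_{i_*}\ge4X$.* On $\mathcal G$ the first positive value is below $X$. As $e^{2k\tilde x_i}$ is a supermartingale, the bound is $\Pi e^{-6kX}$.

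4. *The walk visits label $A$ with $\tilde x_i\le-2X$ and is captured.* By Eq. (15) the bound is $e^{-2\kappa_AX}$.

5. *The walk visits label $B$ with $\tilde x_i\le-4X$ and is not captured.* By Eq. (15) the bound is $\Pi e^{-4\kappa_BX}$.

Also $\mathbb P(\mathcal G^c)=o(\Pi/\rho)$. Outside all these events there are two cases.

If $j_{i_*}=A$, the walk is not captured, and the spin has reached $\mathcal K$ without leaving $\mathcal D$.

If $j_{i_*}=B$, the walk is captured, and the spin has reached $B\cap\{x\le-3X\}$ without entering $\mathcal K$. From that set it exits into $B$, without returning to the separatrix, with probability $1-o(1)$ by Lemma 2.

Thus $\psi=(1+o(1))\,\mathbb P(\text{capture})+o(\Pi/\rho)$. Equations (C5) and (C6) give Eq. (19). ∎

## Appendix D: Time spent near the separatrix

We use Talenti's level-set method [18], in which a divergence-free drift drops out (compare [19]). Let $\Omega=\mathcal D\setminus\mathcal K$. The mean exit time $\mathcal T$ solves $L\mathcal T=-1$ in $\Omega$ and vanishes on $\partial\Omega$.

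Let $m(t)$ be the area of $\{\mathcal T>t\}$, let $l(t)$ be the length of its boundary, and put $b_*=\max|\mathbf b|$. For small $d$, the isoperimetric inequality gives $l\ge c\sqrt m$. Integrating the equation over $\{\mathcal T>t\}$ and using the coarea formula gives, for almost every $t$,

$$\varepsilon\oint_{\mathcal T=t}|\nabla\mathcal T|\le\frac{m(t)}\alpha+b_*\int_t^\infty l(s)\,ds .$$

Fix $t_0$, and for $t\ge t_0$ put $I(t)=m(t_0)/\alpha+b_*\int_t^\infty l$. The Cauchy–Schwarz inequality gives $\varepsilon l^2\le-m'I$. Hence

$$-I'=b_*l\le\frac{b_*}{c\varepsilon}\,\frac{-m'}{\sqrt m}\,I,\qquad\text{so}\qquad I(t_0)\le\frac{m(t_0)}\alpha\,e^{C\sigma|\Omega|^{1/2}} .$$

Substituting this into $\varepsilon c^2m\le-m'I$ at $t=t_0$ gives $-m'(t_0)\ge c^2\alpha\varepsilon\,e^{-C\sigma|\Omega|^{1/2}}$ for almost every $t_0\in(0,\max\mathcal T)$. Therefore

$$\max\mathcal T\le\frac{|\Omega|}{c^2\alpha\varepsilon}\,e^{C\sigma|\Omega|^{1/2}} .$$

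Since $\Omega\subset\{|H|<d\}$, choosing $d$ small makes $C|\Omega|^{1/2}\le\Delta_0/4$. This proves Eq. (20). ∎
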